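# A short proof of optimal boundary regularity for mixed local and nonlocal equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abatangelo, Affili and Cozzi found the optimal boundary regularity for the Dirichlet problem for $p(-\Delta)+qL+g\cdot D$, where $L$ is an integro-differential operator of order $2s$. We give a short proof of their theorem. It uses only the classical, unweighted Schauder theorem for the Laplacian, and it needs no boundary barrier and no lower bound on the kernel. We also give a short proof that the exponents are optimal.

## 1. Introduction

Let $n\ge1$ and $s,\alpha\in(0,1)$. Let $\Omega\subset\mathbb R^n$ be a bounded open set with $C^{2,\alpha}$ boundary. Let $k$ be a measurable kernel with
$$k(z)=k(-z),\qquad 0\le k(z)\le\kappa|z|^{-n-2s}\qquad\text{for a.e. }z,$$
and put
$$Lu(x)=\mathrm{p.v.}\int_{\mathbb R^n}\big(u(x)-u(x+z)\big)k(z)\,dz .$$
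Let $p,q,f\in C^\alpha(\overline\Omega)$ and $g\in C^\alpha(\overline\Omega;\mathbb R^n)$, with $\inf p>0$ and $q\ge0$. We consider the problem
$$p\,(-\Delta)u+q\,Lu+g\cdot Du=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega. \tag{1}$$

**Theorem 1.** *Problem (1) has a unique solution $u\in C^2(\Omega)\cap C^0(\mathbb R^n)$. Moreover:*

*(a) If $s<\frac12$, then $\|u\|_{C^{2,\beta}(\overline\Omega)}\le C\|f\|_{C^\alpha(\overline\Omega)}$, where $\beta=\min\{\alpha,1-2s\}$.*

*(b) If $s=\frac12$, then $\|u\|_{C^{1,1-\varepsilon}(\overline\Omega)}\le C_\varepsilon\|f\|_{L^\infty(\Omega)}$ for every $\varepsilon\in(0,1)$.*

*(c) If $s>\frac12$, then $\|u\|_{C^{1,2-2s}(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)}$.*

*The constants depend only on $n,s,\alpha,\kappa,\Omega,\inf p$ and the $C^\alpha$ norms of $p,q,g$, and in (b) also on $\varepsilon$.*

This contains the main theorem of Abatangelo, Affili and Cozzi [1, Theorem 1.1]. There the kernel is also assumed to satisfy $k(z)\ge\kappa_1|z|^{-n-2s}$ with $\kappa_1>0$, and (b) and (c) have $\|f\|_{C^\alpha}$ on the right.

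### Previous results

For $-\Delta+(-\Delta)^s$, Biagi, Dipierro, Valdinoci and Vecchi [2] proved $C^{1,\sigma}(\overline\Omega)$ regularity for some $\sigma>0$. For $s<\frac12$ they proved $C^{2,\sigma}(\overline\Omega)$ regularity with $\sigma<1-2s$. Biswas, Modasiya and Sen [3] obtained the first of these results for general kernels and with gradient terms. Su, Valdinoci, Wei and Zhang [9] reached $C^{1,\sigma}$ for every $\sigma<\min\{1,2-2s\}$, and $C^{2,1-2s}$ for $s<\frac12$. A parabolic version for $s<\frac12$ is due to Cheng and Su [4].

The endpoint $C^{1,2-2s}$, the theorem for the general equation (1), and the optimality of the exponents are due to [1]. I know of no other proof of the full theorem.

### What is new

The contribution is the proof. We take $h=-\Delta u$ as the unknown and control only its size, $|h|\le C\operatorname{dist}(\cdot,\partial\Omega)^{-\gamma}$. No weighted Hölder estimate for $Lu$ or $D^2u$ is then needed. The two proofs compare as follows.

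| In [1] | Here |
|---|---|
| §2: scales of weighted Hölder spaces, with interpolation, embedding and compactness lemmas | One weighted sup norm |
| §3: weighted Schauder theory, by singular integrals, reflection, flattening, covering, a barrier and approximation | Lemma 3: smooth the datum and interpolate |
| §4: a global barrier and a boundary barrier, each with an estimate of its nonlocal term | Lemma 2: one barrier, whose second differences have a sign |
| §5: four mapping lemmas and two Leray–Schauder arguments | Lemma 4 and one use of the Fredholm alternative for all $s$ |
| §6: counterexamples built recursively from powers and logarithms | Section 5: one limit, with $f\equiv1$ |

The weighted Hessian bounds that [1] obtains along the way are not used or reproved here.

Several ideas are borrowed. Treating $L$ as a perturbation of $\Delta$ is standard [1, 5]. The splitting of $Lu(x)$ at a radius comparable to the distance to the boundary is as in [1], and so is the final estimate for $s<\frac12$. Our barrier is a truncation of the one in [7, Theorem 3.7]. Estimates of the type of Lemma 3 are classical, see Gilbarg and Hörmander [6]. That lemma is the source of the endpoint exponent, so we prove it in full, by an argument from real interpolation (cf. [8, Chapter 1]).

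## 2. Notation and classical tools

Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\ell=\operatorname{diam}\Omega$. Let $[\,\cdot\,]_{\sigma;E}$ be the $\sigma$-Hölder seminorm on $E$. Norms are taken over $\Omega$ unless stated otherwise. Put
$$\delta u(x,z)=2u(x)-u(x+z)-u(x-z).$$
If $u$ is bounded, and is $C^{1,\theta}$ near $x$ with $1+\theta>2s$, then the evenness of $k$ gives
$$Lu(x)=\frac12\int_{\mathbb R^n}\delta u(x,z)\,k(z)\,dz,$$
and this integral converges absolutely. Dividing by $p$, we write the equation as $Au=F$, where
$$A=-\Delta+R,\qquad Ru=a\,Lu+b\cdot Du,\qquad a=\frac qp\ge0,\quad b=\frac gp,\quad F=\frac fp .$$

We use the Fredholm alternative and the basic facts about harmonic functions (Weyl's lemma, the maximum principle and interior derivative estimates). We also use the following two textbook results.

**Schauder's theorem** [7, Theorems 3.7, 6.6, 6.14]. Let $0<\sigma\le\alpha$ and $h\in C^\sigma(\overline\Omega)$. There is a unique $Sh\in C^{2,\sigma}(\overline\Omega)$ with $-\Delta Sh=h$ in $\Omega$ and $Sh=0$ on $\partial\Omega$. It satisfies
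$$\|Sh\|_{C^{2,\sigma}}\le C\|h\|_{C^\sigma}. \tag{S}$$

**Interpolation** (cf. [7, §6.8], [8, §1.1]). For integers $1\le m\le j\le2$, $\sigma\in(0,1)$ and $0<\rho\le1$,
$$\|D^mv\|_\infty\le C\rho^{-m}\big(\|v\|_\infty+\rho^{j+\sigma}\|v\|_{C^{j,\sigma}}\big). \tag{I}$$
On a ball of radius comparable to $\rho$, this follows from Taylor's formula. By the interior ball condition, $\Omega$ is a union of such balls.

## 3. Three lemmas

### The maximum principle

**Lemma 2.** *Let $u\in C^2(\Omega)\cap C^0(\mathbb R^n)$ vanish outside $\Omega$. If $Au\le m$ in $\Omega$ for a constant $m\ge0$, then $u\le Cm$, where $C$ depends only on $\ell$ and $\|b\|_\infty$.*

*Proof.* Translate so that $0\le x_1\le\ell$ on $\overline\Omega$. Put $\lambda=1+\|b\|_\infty$ and $E=e^{\lambda\ell}$, and define
$$\varphi(x)=2E-e^{\lambda x_1}\ \text{ on }\overline\Omega,\qquad \varphi=0\ \text{ outside }\overline\Omega .$$
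Then $\delta\varphi(x,z)\ge0$ for all $x\in\Omega$ and $z\in\mathbb R^n$. If both points $x\pm z$ lie in $\overline\Omega$, this is the convexity of the exponential. Otherwise $\varphi(x+z)+\varphi(x-z)\le2E\le2\varphi(x)$. Hence $L\varphi\ge0$, and
$$A\varphi\ge(\lambda^2-\lambda b_1)e^{\lambda x_1}\ge1\quad\text{in }\Omega.$$

Let $m'>m$ and $w=u-m'\varphi$. Then $Aw<0$ in $\Omega$, $w\le0$ outside $\Omega$, and $w|_{\overline\Omega}$ is continuous. If $w$ were positive somewhere, it would attain its maximum over $\mathbb R^n$ at a point of $\Omega$. At that point $-\Delta w\ge0$, $Dw=0$ and $Lw\ge0$, which contradicts $Aw<0$. So $u\le2Em'$. Now let $m'\downarrow m$. ∎

### The Poisson equation

For $\gamma\in(0,1)$, let $Y$ be the Banach space of measurable functions $h$ on $\Omega$ with
$$\|h\|_Y=\|d^\gamma h\|_{L^\infty(\Omega)}<\infty .$$

**Lemma 3.** *For each $h\in Y$ there is a unique $Gh\in C^0(\overline\Omega)$ that vanishes on $\partial\Omega$ and solves $-\Delta Gh=h$ in the sense of distributions. It satisfies*
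$$\|Gh\|_{C^{1,1-\gamma}(\overline\Omega)}\le C\|h\|_Y,\qquad C=C(n,\alpha,\gamma,\Omega).$$
*If $h$ is locally Hölder continuous, then $Gh\in C^2(\Omega)$.*

*Proof.* Uniqueness follows from Weyl's lemma and the maximum principle. The last claim follows from Weyl's lemma and Schauder's theorem on small balls. For existence and the estimate, assume $\|h\|_Y=1$ and extend $h$ by zero.

*Step 1: smoothing.* Every cube $Q$ of side $\rho\le1$ satisfies
$$\int_Q|h|\le C\rho^{n-\gamma}. \tag{2}$$
Indeed, $\Omega$ is covered by finitely many pieces on each of which either $d\ge c$ or, in rotated coordinates, $d(x)\ge c|x_n-\psi(x')|$. Here $c>0$ and the graph of $\psi$ describes $\partial\Omega$ locally. On pieces of the second kind, integrate first in $x_n$ and use $\int_J|t|^{-\gamma}dt\le C|J|^{1-\gamma}$ for intervals $J$.

Let $\Phi_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$ be the heat kernel of $\mathbb R^n$, and put $w_t=\Phi_t*h$ for $0<t\le1$. We have $|D^m\Phi_t(x)|\le Ct^{-(n+m)/2}e^{-|x|^2/(8t)}$. Summing (2) over a grid of cubes of side $\sqrt t$ gives
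$$\|D^mw_t\|_{L^\infty(\mathbb R^n)}\le Ct^{-(m+\gamma)/2},\qquad m=0,1,2,3 .$$
The cases $m=2,3$ imply $\|\Delta w_t\|_{C^\alpha}\le Ct^{-(2+\alpha+\gamma)/2}$.

*Step 2: correcting the boundary values.* Let $v_t=S(-\Delta w_t)$. The function $w_t-v_t$ is harmonic in $\Omega$ and equals $w_t$ on $\partial\Omega$. So the maximum principle and (S) give
$$\|v_t\|_\infty\le2\|w_t\|_\infty\le Ct^{-\gamma/2},\qquad \|v_t\|_{C^{2,\alpha}}\le Ct^{-(2+\alpha+\gamma)/2}.$$
By (I) with $\rho=\sqrt t$,
$$\|v_t\|_{C^1}\le Ct^{-(1+\gamma)/2},\qquad \|v_t\|_{C^2}\le Ct^{-(2+\gamma)/2}. \tag{3}$$

*Step 3: integrating in $t$.* Since $\partial_tw_t=\Delta w_t$ and $S$ is bounded and linear,
$$Sw_\tau=Sw_1+\int_\tau^1v_t\,dt\qquad(0<\tau<1).$$
By (3) and $\gamma<1$, the right side converges in $C^1(\overline\Omega)$ as $\tau\to0$. Its limit $u$ vanishes on $\partial\Omega$ and satisfies $\|u\|_{C^1}\le C$. Also $-\Delta u=h$, because $w_\tau\to h$ in $L^1$. Finally, for $x,y\in\Omega$ with $0<\rho=|x-y|\le1$, (3) gives
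$$|Du(x)-Du(y)|\le C\rho+C\int_0^{\rho^2}t^{-(1+\gamma)/2}\,dt+C\rho\int_{\rho^2}^1t^{-(2+\gamma)/2}\,dt\le C\rho^{1-\gamma}.$$
So $Gh=u$ has the required properties. ∎

By uniqueness, $G$ is linear and extends $S$. We always extend $Gh$ by zero outside $\Omega$.

We will also need the usual interior estimate. If $\theta\in(0,1)$, $v$ is continuous on a closed ball $\overline B_{2r}$, and $\Delta v$ is bounded in $B_{2r}$, then
$$[Dv]_{\theta;B_r}\le Cr^{-1-\theta}\big(\|v\|_{L^\infty(B_{2r})}+r^2\|\Delta v\|_{L^\infty(B_{2r})}\big). \tag{4}$$
To see this, scale to $r=1$ and apply Lemma 3 on $B_2$ with $1-\theta$ in place of $\gamma$. The difference $v-G(-\Delta v)$ is harmonic, so the interior derivative estimates apply to it.

### The lower order terms

**Lemma 4.** *Let $\gamma\in(0,1)$ satisfy $\gamma\ge2s-1$. For $h\in Y$, the function $Th=R(Gh)$ is locally Hölder continuous in $\Omega$. For every $\eta>0$ there is $C_\eta$ such that*
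$$\|Th\|_Y\le\eta\|h\|_Y+C_\eta\|Gh\|_\infty\qquad\text{for all }h\in Y. \tag{5}$$
*The constant $C_\eta$ depends only on $\eta,n,s,\alpha,\gamma,\kappa,\Omega,\|a\|_\infty$ and $\|b\|_\infty$.*

*Proof.* Put $u=Gh$, $M=\|Du\|_\infty$ and $\theta=(1+\gamma)/2$, so that $\gamma<\theta<1$. Since $u$ is continuous and vanishes outside $\Omega$, it is $M$-Lipschitz on $\mathbb R^n$ and $|u|\le M\ell$. Hence, for all $x,y,z$,
$$|\delta u(x,z)|\le CM\min\{|z|,1\},\qquad |\delta u(x,z)-\delta u(y,z)|\le4M\min\{|z|,|x-y|\}. \tag{6}$$

Let $0<\mu\le\mu_0:=1/(4+\ell)$ and $N=M+\mu\|h\|_Y$. Given $x\in\Omega$, put $r=\mu d(x)\le1$. On $B_{2r}(x)$ we have $d\ge d(x)/2$, so on this ball
$$|u-u(x)|\le2Mr,\qquad r|h|\le C\mu\, d(x)^{1-\gamma}\|h\|_Y\le C\mu\|h\|_Y .$$
Applying (4) to $u-u(x)$ gives $[Du]_{\theta;B_r(x)}\le CNr^{-\theta}$. Therefore
$$|\delta u(x,z)|\le CNr^{-\theta}|z|^{1+\theta}\qquad(r=\mu d(x)) \tag{7}$$
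for $|z|<r$. By (6), this also holds for $|z|\ge r$.

For $|z|\le1$ we have $k(z)\le\kappa|z|^{-n-1-\gamma}$. Using (7) for $|z|<r$ and (6) elsewhere, we get
$$|Lu(x)|\le CN\Big(r^{-\theta}\int_0^rt^{\theta-\gamma-1}dt+\int_r^1t^{-\gamma-1}dt+\int_1^\infty t^{-2s-1}dt\Big)\le CNr^{-\gamma}.$$
Since also $|b\cdot Du|\le CM$, it follows that
$$\|Th\|_Y\le C\mu^{-\gamma}\big(M+\mu\|h\|_Y\big),$$
with $C$ independent of $\mu$. By Lemma 3 and (I) with $\rho^{1-\gamma}=\mu$, we have $M\le C\mu\|h\|_Y+C_\mu\|u\|_\infty$. Thus
$$\|Th\|_Y\le C\mu^{1-\gamma}\|h\|_Y+C_\mu\|u\|_\infty .$$
Taking $\mu$ small proves (5).

For the Hölder continuity, let $x,y$ range over a compact subset of $\Omega$. By (6) and (7) with $\mu=\mu_0$, the difference $|\delta u(x,z)-\delta u(y,z)|$ is at most $C'\min\{|z|,1\}^{1+\theta}$, and also at most $C'|x-y|$. Here $C'$ may depend on $u$ and on the compact set. Hence, for $\tau\in(0,1)$,
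$$|\delta u(x,z)-\delta u(y,z)|\le C'|x-y|^\tau\min\{|z|,1\}^{(1+\theta)(1-\tau)}.$$
For small $\tau$ the last exponent exceeds $2s$, so the right side is integrable against $k$. Thus $Lu$ is locally Hölder continuous. So are $a$, $b$ and $Du$, and therefore so is $Th$. ∎

## 4. Proof of Theorem 1

Applying Lemma 2 to $\pm u$, we see that every solution satisfies
$$\|u\|_\infty\le C\|F\|_\infty. \tag{8}$$
By linearity, this proves uniqueness.

Take $\gamma=1-\beta$ in case (a), $\gamma=\varepsilon$ in case (b), and $\gamma=2s-1$ in case (c). Lemma 4 applies in each case. We solve
$$h+Th=F,\qquad h\in Y. \tag{9}$$

**A priori estimate.** Suppose that $h$ solves (9). By Lemma 4, $h=F-Th$ is locally Hölder continuous. So $u=Gh$ belongs to $C^2(\Omega)\cap C^0(\mathbb R^n)$ and solves (1). By (5) with $\eta=\frac12$ and (8),
$$\|h\|_Y\le\|F\|_Y+\tfrac12\|h\|_Y+C\|u\|_\infty\le\tfrac12\|h\|_Y+C\|F\|_\infty .$$
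Together with Lemma 3, this gives
$$\|h\|_Y+\|u\|_{C^{1,1-\gamma}(\overline\Omega)}\le C\|F\|_\infty. \tag{10}$$

**Existence.** The operator $T:Y\to Y$ is compact. Indeed, let $\|h_i\|_Y\le1$. By Lemma 3 and the Arzelà–Ascoli theorem, $Gh_i$ converges uniformly along a subsequence. Along this subsequence, (5) gives
$$\limsup_{i,j\to\infty}\|Th_i-Th_j\|_Y\le2\eta\qquad\text{for every }\eta>0,$$
so $Th_i$ converges in $Y$.

By (10) with $F=0$, the operator $\mathrm{Id}+T$ is injective. By the Fredholm alternative, (9) has a solution, and hence so does (1). Estimate (10) proves (b) and (c).

**The case $s<\frac12$.** Here (10) gives $\|u\|_{C^{1,\beta}}\le C\|F\|_\infty$. Since $0<2s<1$,
$$\int_{\mathbb R^n}\min\{|z|,\rho\}\,k(z)\,dz\le C\rho^{1-2s}\qquad\text{for all }\rho>0 .$$
So (6) yields $\|Lu\|_{C^{1-2s}}\le C\|Du\|_\infty$. It follows that $h=F-aLu-b\cdot Du$ satisfies $\|h\|_{C^\beta}\le C\|f\|_{C^\alpha}$. Therefore $u=Gh=Sh$, and (S) with $\sigma=\beta$ proves (a). ∎

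## 5. Optimality

The following proposition, together with Theorem 1, recovers [1, Theorem 1.2]. The single right-hand side $f\equiv1$ replaces the family of $C^m$ right-hand sides constructed there.

**Proposition 5.** *Let $n=1$, and let $u$ be the solution of*
$$-u''+(-\Delta)^su=1\ \text{ in }(0,1),\qquad u=0\ \text{ outside }(0,1).$$
*Then $u\in C^\infty((0,1))$, and there is $\Lambda\in(0,\infty)$ such that*
$$u''(2\rho)-u''(\rho)=(\Lambda+o(1))\,\rho^{1-2s}\qquad\text{as }\rho\downarrow0. \tag{11}$$
*Consequently, on $[0,\frac12]$ and for every $\varepsilon>0$:*

- *$u\notin C^{2,1-2s+\varepsilon}$ if $s<\frac12$;*
- *$u\notin C^{1,1}$ if $s=\frac12$;*
- *$u\notin C^{1,2-2s+\varepsilon}$ if $s>\frac12$.*

*Proof.* Here $L=(-\Delta)^s$ and $k(z)=c_s|z|^{-1-2s}$ with $c_s>0$.

*The slope at $0$ is positive.* Let $P(x)=x(1-x)$ and $v=\max\{P,0\}$. For $x\in(0,1)$ we have $\delta v(x,z)\le\delta P(x,z)=2z^2$ and $\delta v(x,z)\le2v(x)\le\frac12$. So $Av\le m$ for some constant $m>0$. Lemma 2, applied to $v-mu$, gives $v\le mu$. Hence $c:=u'(0^+)\ge1/m>0$.

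*Proof of (11).* Put $u_\rho(x)=u(\rho x)/\rho$ for $\rho<\frac14$. By the equation and scaling,
$$\rho^{2s-1}\big(u''(2\rho)-u''(\rho)\big)=\frac12\int_{\mathbb R}\big(\delta u_\rho(2,z)-\delta u_\rho(1,z)\big)k(z)\,dz .$$
By (6), and by (7) at the points $\rho$ and $2\rho$,
$$|\delta u_\rho(2,z)-\delta u_\rho(1,z)|\le C\min\{1,|z|^{1+\theta}\}$$
uniformly in $\rho$, where $1+\theta>2s$. Also $u_\rho(x)\to c\,x_+$ pointwise. Dominated convergence gives (11) with
$$\Lambda=\frac c2\int_{\mathbb R}\big((|z|-1)_+-(|z|-2)_+\big)k(z)\,dz>0 .$$

*Consequences.* If $s<\frac12$, then (11) rules out $u''\in C^{1-2s+\varepsilon}$. If $s=\frac12$, then summing (11) over $\rho=2^{-j}$ shows that $u''$ is unbounded near $0$. If $s>\frac12$, then integrating (11) from $0$ gives
$$\tfrac12\big(u'(2\rho)-c\big)-\big(u'(\rho)-c\big)=\frac{\Lambda+o(1)}{2-2s}\,\rho^{2-2s},$$
which rules out $u'\in C^{2-2s+\varepsilon}$.

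*Interior smoothness.* Suppose that $u\in H^t_{\rm loc}(0,1)$, as is true for $t=2$. Let $\chi\in C_c^\infty(0,1)$ equal $1$ on an open interval $J$. Then $L(\chi u)\in H^{t-2s}(\mathbb R)$, and $L((1-\chi)u)$ is smooth in $J$. Since $u''=Lu-1$ and $J\Subset(0,1)$ is arbitrary, $u\in H^{t+2-2s}_{\rm loc}(0,1)$. Iterating gives $u\in C^\infty((0,1))$. ∎

## References

[1] N. Abatangelo, E. Affili, M. Cozzi, *Optimal boundary regularity for mixed local and nonlocal equations*, arXiv:2507.13711 (2025).

[2] S. Biagi, S. Dipierro, E. Valdinoci, E. Vecchi, *A Faber–Krahn inequality for mixed local and nonlocal operators*, J. Anal. Math. 150 (2023), 405–448.

[3] A. Biswas, M. Modasiya, A. Sen, *Boundary regularity of mixed local-nonlocal operators and its application*, Ann. Mat. Pura Appl. (4) 202 (2023), 679–710.

[4] F. Cheng, X. Su, *Regularity and asymptotic radial symmetry of solutions to mixed local-nonlocal parabolic equations*, arXiv:2611.11297 (2026).

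[5] M. G. Garroni, J. L. Menaldi, *Second Order Elliptic Integro-Differential Problems*, Chapman & Hall/CRC, 2002.

[6] D. Gilbarg, L. Hörmander, *Intermediate Schauder estimates*, Arch. Rational Mech. Anal. 74 (1980), 297–318.

[7] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Classics in Mathematics, Springer, 2001.

[8] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[9] X. Su, E. Valdinoci, Y. Wei, J. Zhang, *On some regularity properties of mixed local and nonlocal elliptic equations*, J. Differential Equations 416 (2025), 576–613.
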